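# Testing time-reversibility without mixing conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Testing for time-reversibility is a principal application of copula spectra. The nonparametric tests in use are asymptotic, assume weak dependence, and typically need a block length or a bandwidth. We show that all three restrictions can be removed when the null hypothesis is *reflection positivity*. This form of reversibility holds for every function of a reversible Markov chain, observed or hidden, and for standard long-memory models. We prove that reflection positivity is equivalent to an exact product inequality for statistics that change sign under time reversal. The inequality yields tuning-free tests that hold their level at every sample size, with no mixing, ergodicity, moment or smoothness assumption. One of them detects every irreversible ergodic process and has the best possible Bahadur slope at every ergodic Markov alternative. We also obtain a root-$n$ functional central limit theorem for the weighted imaginary part of the rank-based integrated copula periodogram under arbitrarily long memory. We identify the critical exponent of the frequency weight and prove that subsampling remains valid.

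*MSC:* Primary 62M15, 62G10; secondary 60E15, 60F17.

*Keywords:* Copula, ranks, time-reversibility, reflection positivity, long memory, e-value.

## 1. Introduction

Whether a stationary series looks the same when run backwards is one of the first questions to settle before modelling it. A negative answer excludes all instantaneous transformations of scalar Gaussian processes and all hidden Markov models in detailed balance. In the physical sciences, it signals a system out of equilibrium. Autocovariances carry no information on this question, which has been a main motivation for the spectral methods based on joint distributions and copulas developed by Hong (2000), Dette et al. (2015) and Kley et al. (2016).

Tests of time-reversibility were proposed by Ramsey and Rothman (1996), Chen, Chou and Kuan (2000) and Beare and Seo (2014), among others. Goto et al. (2022) introduced the *integrated copula spectrum*, proved a functional central limit theorem for its rank-based estimator, and derived a test with power against pairwise irreversibility at an unspecified lag. Goto and Hallin (2024) take up this approach for climate data. Zhang and Shao (2025) test hypotheses on functional parameters by self-normalization and sample splitting, and Betken, Micali and Ruiz Marín (2026) work with ordinal patterns.

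These procedures are justified by limit theorems for weakly dependent data. The theory of Goto et al. (2022), for instance, requires cumulants of all orders to decay geometrically. Their estimator has no smoothing parameter, but their critical values depend on a block length. Volatility and climate series, for which reversibility is of particular interest, are standard examples of long memory. Moreover, no limit theorem says whether a given sample is long compared with the unknown memory of the process.

This paper develops inference on reversibility that does not rely on the decay of dependence. Reversibility says that a certain quadratic form, which pairs the future with the reflected past, is real. We take as null hypothesis that this form is nonnegative. This is stronger than reversibility, and some strengthening is unavoidable: no test of level $\alpha$ for all reversible processes has power above $2\alpha$. Our main result shows that, exactly under this hypothesis, time-antisymmetric statistics of adjacent blocks obey the product inequality of independent symmetric variables. Both the finite-sample tests and the long-memory limit theory rest on it.

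Section 2 defines the null hypothesis and gives examples. Section 3 states the inequality, and Section 4 the functional limit theorem. Section 5 constructs the tests and establishes their validity and optimality. Proofs are collected in Sections 6 and 7.

## 2. Reflection positivity – definition and examples

Let $(X_t)_{t\in\mathbb Z}$ be strictly stationary with values in a measurable space $\mathcal X$. Let $\mathcal A$ be the set of bounded measurable complex functions of $(x_0,x_1,\dots)$ that depend on finitely many coordinates, and put
$$
\langle f,g\rangle:=\mathrm E\big[f(X_0,X_1,X_2,\dots)\,\overline{g(X_0,X_{-1},X_{-2},\dots)}\big],\qquad f,g\in\mathcal A. \tag{2.1}
$$
The process is *reversible* if $(X_t)$ and $(X_{-t})$ have the same law. By polarization, this holds if and only if $\langle f,f\rangle$ is real for all $f$. That hypothesis cannot be tested at a fixed sample size, even under a qualitative mixing assumption.

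**Proposition 2.1.** *Suppose that a test based on $X_0,\dots,X_{n-1}$ has level $\alpha$ under every real-valued, stationary, reversible and geometrically strongly mixing process with continuous marginal distribution. Then its power is at most $2\alpha$ against every stationary process with continuous marginal distribution.*

We call $(X_t)$ **reflection positive** if $\langle f,f\rangle\ge0$ for all $f\in\mathcal A$. The notion comes from mathematical physics (Osterwalder and Schrader, 1973; Fröhlich et al., 1978). It is preserved by instantaneous transformations and by mixtures, so it does not even imply ergodicity.

**Example 2.1.** *Hidden detailed balance.* Let $X_t=g(\xi_t)$, where $(\xi_t)$ is a stationary reversible Markov chain on any state space. Given $\xi_0$, the future and the reflected past are independent and identically distributed. Hence $\langle f,f\rangle=\mathrm E|\mathrm E[f(X_0,X_1,\dots)\mid\xi_0]|^2\ge0$. This covers Markov chains with a symmetric copula and sampled reversible diffusions. Independent reversible chains, including i.i.d. noise, can be adjoined to the state. The example therefore also covers hidden Markov models whose hidden chain is reversible.

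**Example 2.2.** *Long memory.* Let $(\zeta_t)$ be centered Gaussian with autocovariances $\int y^{|k|}\nu(\mathrm dy)$, where $\nu$ is a finite measure on $(-1,1)$; compare Granger (1980). Choose an orthonormal basis $(e_i)$ of real $L^2(\nu)$ with $e_1$ constant. The centered Gaussian sequence defined by $\mathrm E\,\xi_{s,i}\xi_{t,j}=\int y^{|s-t|}e_ie_j\,\mathrm d\nu$ is a reversible Markov chain, and a multiple of its first coordinate has the law of $(\zeta_t)$. Gaussian ARFIMA$(0,d,0)$ processes with $0<d<1/2$ are of this type, since their autocovariances are proportional to $\int_0^1y^{|k|+d-1}(1-y)^{-2d}\,\mathrm dy$. Thus all processes $g(\zeta_t,\varepsilon_t)$ with independent i.i.d. noise $(\varepsilon_t)$ are reflection positive. These include long-memory stochastic volatility models without leverage.

Not every reversible process qualifies. A Gaussian process with negative autocovariance at lag two does not. Section 4 accommodates such processes by allowing symmetric filters.

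For real-valued data with empirical distribution function $\hat F_n$, the estimator of Goto et al. (2022) is
$$
\widehat{\mathfrak F}_{n,R}(\lambda;\tau_1,\tau_2):=\frac1{n^2}\sum_{1\le s\le n\lambda/(2\pi)}d^{\tau_1}_{n,R}\Big(\frac{2\pi s}n\Big)\overline{d^{\tau_2}_{n,R}\Big(\frac{2\pi s}n\Big)},
\qquad d^\tau_{n,R}(\omega):=\sum_{t=0}^{n-1}I\{\hat F_n(X_t)\le\tau\}e^{-it\omega},
$$
for $\lambda\in[0,\pi]$ and $\tau_1,\tau_2\in[0,1]$. We write $\widehat{\mathfrak F}_{b,t,R}$ for the same estimator computed from $X_t,\dots,X_{t+b-1}$.

A measurable $h:\mathcal X^{m+1}\to\mathbb R$, $m\ge1$, is **odd of span $m$** if $h(x_m,\dots,x_0)=-h(x_0,\dots,x_m)$. Reversing a sample conjugates its cross-periodograms, so $\Im\widehat{\mathfrak F}_{b,t,R}(\lambda;\tau_1,\tau_2)$ is odd of span $b-1$.

## 3. Finite-sample theory

For $h$ odd of span $m$, write $H_t:=h(X_t,\dots,X_{t+m})$.

**Theorem 3.1.** *For a strictly stationary process, the following are equivalent.*

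*(a) The process is reflection positive.*

*(b) For all $m,N\ge1$ and every odd $h$ of span $m$ with $|h|\le1$,*
$$
\mathrm E\prod_{j=0}^{N-1}(1+H_{jm})\le1. \tag{3.1}
$$

*(c) For all $m\ge1$ and every bounded odd $h$ of span $m$, $\mathrm EH_0=0$ and $\mathrm EH_0H_m\le0$.*

For example, the choice $h(x,y)=\operatorname{sign}(y-x)$ gives $\mathrm P(X_0<X_1<\dots<X_N)\le2^{-N}$ for every real reflection positive process. The next corollary treats overlapping windows and unbounded functions.

**Corollary 3.1.** *Let $(X_t)$ be reflection positive, $h$ odd of span $m$, and $\mathcal T\subset\mathbb Z$ a finite interval. Put $S:=m^{-1}\sum_{t\in\mathcal T}H_t$ and $V:=m^{-1}\sum_{t\in\mathcal T}H_t^2$. Then $\mathrm E\exp(\theta S-\theta^2V/2)\le1$ for all real $\theta$, and for all $v,x>0$,*
$$
\mathrm P\Big(S^2\ge(V+v)\{\log(1+V/v)+2x\}\Big)\le e^{-x}. \tag{3.2}
$$

For reversible Markov processes, it is known that antisymmetric functionals can be bounded without a spectral gap. Such bounds follow from the perturbation method of Davies (1987) or from the forward–backward martingales of Lyons and Zheng (1988); see Peyre (2008) for discrete time. The closest statistical work we know is Bebon and Godec (2026). They derive a nonasymptotic test of detailed balance for diffusions from a bound involving the supremum of the local variance of a current.

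Theorem 3.1 goes further in three respects. It needs no Markov structure, and its condition is necessary as well as sufficient. The resulting bounds are normalized by an observed sum of squares, so nothing about the process has to be known. Finally, (3.1) is exact: it is an equality for the likelihood ratios of Section 5.2, and this is what makes optimal tests possible.

Products of similar factors over disjoint pairs are used by Saha and Ramdas (2024) to test exchangeability, in which case they are martingales. The product in (3.1) is in general not a supermartingale, and we make no claim about optional stopping. The passage from an exponential bound to (3.2) is the method of mixtures (de la Peña, Klass and Lai, 2004).

**Remark 3.1** (Outline of the proof). The form (2.1) defines a Hilbert space in which the left side of (3.1) equals $\langle T^N\mathbf 1,\mathbf 1\rangle$ for a transfer operator $T$. The norm of $T$ can exceed one. Its numerical radius cannot, and Berger's power inequality transfers this bound to $T^N$.

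## 4. Asymptotic theory

Given a stationary process $(\xi_t)$, call a real process $(Y_t)$ **$r$-local** if $Y_t=g(\xi_{t-r},\dots,\xi_{t+r})$ for a measurable $g$ that is unchanged when its arguments are reversed.

**Assumption 4.1.** There are constants $K<\infty$, $\rho\in(0,1)$ and $a\in(0,1]$ such that the following hold.

- **(S)** $(X_t)$ is real-valued and strictly stationary, with continuous marginal distribution function $F$. We write $U_t:=F(X_t)$.
- **(R)** There is an ergodic reflection positive process $(\xi_t)$, jointly stationary with $(X_t)$, and for each $r\ge0$ an $r$-local process $(U_t^{(r)})$, such that $\mathrm E|U_0-U_0^{(r)}|\le K\rho^r$.
- **(T)** $\mathrm P(|U_k-U_0|\le\delta)\le K\delta^a$ for all $k\ge1$ and $\delta>0$.

**Remark 4.1** (On the assumptions). Condition (R) restricts the filter applied to $(\xi_t)$ and places no rate on the memory of $(\xi_t)$. It holds with $\xi_t=X_t$ if $(X_t)$ is itself ergodic and reflection positive. Condition (T) limits near ties. For reflection positive $(X_t)$ it needs checking only at lags one and two; see Section 6.3.

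**Lemma 4.1.** *Assumption 4.1 holds for a version of every stationary Gaussian ARFIMA$(p,d,q)$ process with $0\le d<1/2$ whose autoregressive and moving average polynomials have no zeros on the unit circle.*

Under long memory the spectrum can have poles at $0$ and $\pi$. We therefore integrate from $\pi/2$ and weight the endpoints down:
$$
\mathbb G_n(\lambda;\tau_1,\tau_2):=\sqrt n\,(\sin\lambda)^\gamma\,\Im\big\{\widehat{\mathfrak F}_{n,R}(\lambda;\tau_1,\tau_2)-\widehat{\mathfrak F}_{n,R}(\pi/2;\tau_1,\tau_2)\big\}.
$$

**Theorem 4.1.** *(i) Let Assumption 4.1 hold and let $1/2<\gamma<1$. Then $\mathbb G_n\rightsquigarrow\mathbb G$ in $\ell^\infty([0,\pi]\times[0,1]^2)$, where $\mathbb G$ is a centered Gaussian process with continuous paths. The versions of $\mathbb G_n$ computed from any fixed number of consecutive disjoint stretches of length $n$ converge jointly to independent copies of $\mathbb G$.*

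*(ii) For each $0\le\gamma<1/2$ there is a reflection positive process satisfying Assumption 4.1 for which $\sup|\mathbb G_n|\to\infty$ in probability.*

Compared with the limit theorem of Goto et al. (2022), part (i) needs no decay of cumulants, no differentiability in the quantile levels and no trimming of those levels. The copula autocovariances need not be summable. Part (ii) shows that the weight cannot be dropped; we do not settle the case $\gamma=1/2$. The two theorems are not nested, since theirs also covers real parts and irreversible processes.

For a single antisymmetric functional of a reversible Markov process, a central limit theorem without mixing rates is due to De Masi et al. (1989), building on Kipnis and Varadhan (1986). Lemma 7.4 below extends this to reflection positive processes. The main additional difficulty is that $\mathbb G_n$ involves all lags up to $n$, all frequencies and all quantile levels at once.

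**Remark 4.2** (Outline of the proof). We split the lags into dyadic ranges. The lags of order $m$ contribute a sliding sum of an odd function of span $O(m)$ and of size about $(m\sin\lambda)^{-1}$. Corollary 3.1 bounds this sum as if the data were $m$-dependent, and the weighted bounds are summable over the ranges when $\gamma>1/2$. Since (3.2) is self-normalized, the bounds also improve for indicators of short intervals, which permits chaining over quantile levels.

## 5. Inference without mixing rates

### 5.1. Removing the block length

The first test uses the subsample estimators at all block lengths simultaneously. For $2\le b\le n$, put $v_b:=n/b^2$ and define the following functions of $(\lambda,\tau_1,\tau_2)$:
$$
S_b:=\frac1{b-1}\sum_{t=0}^{n-b}\Im\widehat{\mathfrak F}_{b,t,R},\qquad V_b:=\frac1{b-1}\sum_{t=0}^{n-b}\big(\Im\widehat{\mathfrak F}_{b,t,R}\big)^2 .
$$
Reject if, for some $b$ and some $(\lambda,\tau_1,\tau_2)$,
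$$
S_b^2\ge(V_b+v_b)\big\{\log(1+V_b/v_b)+2\log(b^5/\alpha)\big\}. \tag{5.1}
$$
This test depends on the data only through their ranks. Call a process *pairwise irreversible* if $(X_0,X_k)$ and $(X_k,X_0)$ differ in law for some $k$.

**Theorem 5.1.** *(i) For every $n$ and every reflection positive process, the test (5.1) rejects with probability at most $\alpha$.*

*(ii) For every ergodic, pairwise irreversible process satisfying (S), it almost surely rejects for all large $n$.*

### 5.2. Attaining the optimal exponent

An *e-value* is a nonnegative statistic $W$ whose expectation is at most one under every null distribution. Then $\min(1,1/W)$ is a valid $p$-value.

Let $Q$ be the law of a real stationary process. Let $q_k$ be the law of $(X_0,\dots,X_k)$, and let $\bar q_k$ be the average of $q_k$ and its reversal. The Kullback–Leibler divergence
$$
\mathrm{JS}_k(Q):=\mathrm{KL}(q_k\,\|\,\bar q_k)
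$$
is the Jensen–Shannon divergence between the two directions of time. It vanishes for all $k$ if and only if $Q$ is reversible. If $Q$ is Markov, let $\bar Q$ be the stationary reversible Markov chain with pair distribution $\bar q_1$.

**Theorem 5.2.** *Let $Q$ be any stationary Markov chain on $\mathbb R$, and let $n\ge2$. The likelihood ratio of $(X_0,\dots,X_{n-1})$ under $Q$ with respect to $\bar Q$ has a version $L_n$ that is an e-value for the whole class of reflection positive processes. Every e-value $W$ and every test $\phi$ satisfy*
$$
\mathrm E_Q\log W\le\mathrm E_Q\log L_n=(n-1)\,\mathrm{JS}_1(Q),\qquad 
\mathrm E_Q\phi\le Q(L_n\ge1/\alpha)+\alpha^{-1}\mathrm E_{\bar Q}\phi .
$$

In expected log-evidence, testing the entire null is thus exactly as hard as testing the single chain $\bar Q$, at every sample size. Hidden states and long memory under the null cost nothing. In the terminology of Grünwald, de Heide and Koolen (2024) and Larsson, Ramdas and Ruf (2025), $\bar Q$ is the reverse information projection of $Q$ and $L_n$ is the numeraire. Wolfer and Watanabe (2021) identified $\bar Q$ as the projection, in divergence rate, onto the reversible kernels on a given finite state space.

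To adapt to an unknown alternative we mix over $h$, as Ramdas et al. (2022) mix over Markov alternatives to exchangeability. Let $\mathcal P_l$ be the partition of $\mathbb R$ with cut points $i2^{-l}$, $|i|\le l2^l$. Fix $k,l\ge1$ and $0\le s<k$. For a word $w\in\mathcal P_l^{k+1}$ with reversal $\tilde w$, let $N_w$ count the times $t\equiv s\pmod k$, $0\le t<n-k$, with $(X_t,\dots,X_{t+k})\in w$. Define
$$
W_{k,l,s}:=\prod_{\{w,\tilde w\}:\,w\ne\tilde w}\frac{2^{N_w+N_{\tilde w}}\,N_w!\,N_{\tilde w}!}{(N_w+N_{\tilde w}+1)!},\qquad 
W_n:=\sum_{k,l\ge1}\frac{2^{-k-l}}k\sum_{s=0}^{k-1}W_{k,l,s}.
$$

**Theorem 5.3.** *(i) For every $n$, $W_n$ is an e-value for the class of reflection positive processes.*

*(ii) For every stationary ergodic $Q$, almost surely,*
$$
\liminf_{n\to\infty}n^{-1}\log W_n\ge\sup_{k\ge1}\mathrm{JS}_k(Q)/k .
$$
*The right side is positive whenever $Q$ is not reversible.*

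*(iii) If $Q$ is an ergodic Markov chain, any $p$-values $p_n$ that are valid under $\bar Q$ satisfy $\limsup_n n^{-1}\log(1/p_n)\le\mathrm{JS}_1(Q)$, $Q$-almost surely. Hence $\min(1,1/W_n)$ has the optimal Bahadur slope at all such $Q$ simultaneously.*

Unlike (5.1), this test is not rank-based. It also detects irreversibility that is invisible in pairs. Dropping terms from $W_n$ preserves its validity.

### 5.3. Subsampling under long memory

The tests above can be conservative. Theorem 4.1 gives an asymptotically exact one. Fix $\gamma\in(1/2,1)$ and let $T^{(n)}_{\rm TR}:=\sup|\mathbb G_n|$. Let $T^{(b,t)}_{\rm TR}$ be the same statistic computed from $X_t,\dots,X_{t+b-1}$, and put
$$
p_{\rm TR}:=\frac1{n-b+1}\sum_{t=0}^{n-b}I\{T^{(b,t)}_{\rm TR}\ge T^{(n)}_{\rm TR}\}.
$$

**Theorem 5.4.** *Let $b\to\infty$ and $b/n\to0$.*

*(i) Under Assumption 4.1, if $\mathbb G$ is not identically zero, then $p_{\rm TR}$ converges in law to the uniform distribution on $[0,1]$.*

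*(ii) For every ergodic, pairwise irreversible process satisfying (S), almost surely $p_{\rm TR}=0$ for all large $n$.*

No memory parameter has to be estimated, because the normalization is always $\sqrt n$.

## 6. Proofs

### 6.1. Proof of Proposition 2.1

Let $Q$ be the alternative. Cut each edge of $\mathbb Z$ independently with probability $p$. On each resulting interval place an independent stretch of $Q$, reversed with probability $1/2$. The process so obtained is stationary and reversible, and has the marginal distribution of $Q$.

Given that some edge between $0$ and $k$ is cut, $(X_t)_{t\le0}$ and $(X_t)_{t\ge k}$ are independent and have their unconditional laws. The mixing coefficient at lag $k$ is therefore at most $(1-p)^k$. With probability $(1-p)^{n-1}/2$ the sample lies in one unreversed stretch. Hence the power at $Q$ is at most $2\alpha(1-p)^{1-n}$. Let $p\to0$. $\square$

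### 6.2. Proof of Theorem 3.1 and Corollary 3.1

We use the power inequality of Berger (1965); see Pearcy (1966) for a short proof. It states that if a bounded operator $T$ on a complex Hilbert space satisfies $|\langle Tf,f\rangle|\le\|f\|^2$ for all $f$, then so does every power $T^N$.

*Transfer operators.* Assume (a). Let $\mathcal H$ be the Hilbert space obtained from $\mathcal A$ and (2.1) by factoring out null vectors and completing. The constant function $\mathbf 1$ is a unit vector. For bounded measurable $w:\mathcal X^{m+1}\to\mathbb C$ and $f\in\mathcal A$, define
$$
(T_wf)(x_0,x_1,\dots):=w(x_0,\dots,x_m)f(x_m,x_{m+1},\dots),\qquad w^*(x_0,\dots,x_m):=\overline{w(x_m,\dots,x_0)} .
$$
Then
$$
\langle T_{w_0}\cdots T_{w_{N-1}}\mathbf 1,\mathbf 1\rangle=\mathrm E\prod_{j=0}^{N-1}w_j(X_{jm},\dots,X_{(j+1)m}). \tag{6.1}
$$
Shifting time by $m$ in (2.1) gives $\langle T_wf,g\rangle=\langle f,T_{w^*}g\rangle$.

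Suppose that $w=w^*$ and $|w|\le1$. Then $\|T_w^kf\|^2=\langle T_w^{2k}f,f\rangle\le\|T_w^{2k}f\|\|f\|$. Iterating, as in the usual multiple reflection argument, we get
$$
\|T_wf\|\le\|f\|^{1-2^{-j}}\|T_w^{2^j}f\|^{2^{-j}}\le\|f\|^{1-2^{-j}}(\sup|f|)^{2^{-j}} .
$$
Let $j\to\infty$ and rescale. This shows that
$$
w=w^*\quad\Longrightarrow\quad T_w\text{ extends to a self-adjoint operator on }\mathcal H\text{ with }\|T_w\|\le\sup|w|. \tag{6.2}
$$
Every $w$ is a linear combination of two such functions, so every $T_w$ is bounded. We write $A_m$ for $T_w$ with $w\equiv1$ on $\mathcal X^{m+1}$. It is a self-adjoint contraction, and $A_m=A_1^m$.

*(a) implies (b).* Since $h$ is odd, $(ih)^*=ih$. Thus $B:=T_{ih}$ is self-adjoint, and $T_{1+h}=A_m-iB$. For real $\theta$, the function $w=\cos\theta+ih\sin\theta$ satisfies $w=w^*$ and $|w|\le1$. By (6.2),
$$
\langle A_mf,f\rangle\cos\theta+\langle Bf,f\rangle\sin\theta\le\|f\|^2 .
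$$
Both inner products are real, so the maximum of the left side over $\theta$ is $|\langle T_{1+h}f,f\rangle|$. The power inequality gives $|\langle T_{1+h}^N\mathbf 1,\mathbf 1\rangle|\le1$. By (6.1), this is (3.1).

*(b) implies (c).* After rescaling, use $N=1$ for $h$ and $-h$, and then $N=2$.

*(c) implies (a).* All bounded odd functions have mean zero, so the process is reversible. The form (2.1) is then Hermitian, and it suffices to treat real $f\in\mathcal A$. Put $f_t^\pm:=f(X_t,X_{t\pm1},\dots)$. For large $m$, $H_t:=f_t^+-f_{t+m}^-$ arises from an odd function of span $m$. Expanding $\mathrm EH_{-m}H_0\le0$ gives
$$
\langle f,f\rangle\ge\mathrm Ef_0^+f_m^++\mathrm Ef_0^-f_m^--\mathrm Ef_0^+f_{2m}^- .
$$
Let $\Pi_j$ be the $L^2$ projection onto the variables invariant under the shift by $2^j$. Average over the multiples $m$ of $2^j$. The mean ergodic theorem yields
$$
\langle f,f\rangle\ge\|\Pi_jf_0^+\|_2^2+\|\Pi_jf_0^-\|_2^2-\|\Pi_{j+1}f_0^+\|_2\|\Pi_{j+1}f_0^-\|_2 .
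$$
The norms $\|\Pi_jf_0^\pm\|_2$ increase to finite limits $c_\pm$. Hence $\langle f,f\rangle\ge c_+^2+c_-^2-c_+c_-\ge0$. $\square$

*Proof of Corollary 3.1.* We have $1+\tanh y=e^y/\cosh y\ge e^{y-y^2/2}$. Applying (3.1) to $\tanh(\theta h)$ gives
$$
\mathrm E\exp\sum_{j=0}^{N-1}\big(\theta H_{jm}-\theta^2H_{jm}^2/2\big)\le1. \tag{6.3}
$$
Split $\mathcal T$ into residue classes modulo $m$. Hölder's inequality and stationarity then give $\mathrm E\exp(\theta S-\theta^2V/2)\le1$. Integrating over $\theta\sim\mathcal N(0,1/v)$, we obtain
$$
\mathrm E\big[(1+V/v)^{-1/2}\exp\{S^2/(2(V+v))\}\big]\le1 .
$$
Markov's inequality gives (3.2). $\square$

Using (3.2) with $v/m$ in place of $v$, we also have, for $x\ge1$,
$$
\mathrm P\Big(\Big|\sum_{t\in\mathcal T}H_t\Big|>\sqrt{6mvx},\ \sum_{t\in\mathcal T}H_t^2\le v\Big)\le e^{-x}. \tag{6.4}
$$

### 6.3. Proof of Lemma 4.1 and of the claim in Remark 4.1

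We may take the process centered. The modulus of the ARMA transfer function is even and real-analytic in the frequency. Its Fourier coefficients $c_j$ are therefore symmetric and decay geometrically. The process has the law of $\sum_jc_j\zeta_{t-j}$, where $(\zeta_t)$ is Gaussian ARFIMA$(0,d,0)$. The latter is ergodic, and is reflection positive by Examples 2.1 and 2.2. Since $F$ is Lipschitz, (R) holds with $U_t^{(r)}=F(\sum_{|j|\le r}c_j\zeta_{t-j})$.

The autocorrelations $\rho_k$ satisfy $\sup_{k\ge1}|\rho_k|<1$, and the Gaussian copula density has squared $L^2$ norm $(1-\rho_k^2)^{-1}$. The Cauchy–Schwarz inequality gives (T) with $a=1/2$. $\square$

Now let $(X_t)$ be reflection positive, let $D$ be an interval, and put $f=I\{F(x_0)\in D\}$. For $k\ge2$,
$$
\mathrm P(U_0,U_k\in D)=\langle A_1^kf,f\rangle\le\langle A_1^2f,f\rangle=\mathrm P(U_0,U_2\in D).
$$
Summing over $D=[j\delta,(j+2)\delta)$ gives $\mathrm P(|U_k-U_0|\le\delta)\le2\mathrm P(|U_2-U_0|\le2\delta)$. This proves the claim in Remark 4.1.

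### 6.4. Proof of Theorem 4.1

The proof uses Lemmas 7.3 and 7.4. The letter $C$ denotes constants that depend at most on $\gamma,K,\rho,a$.

We shall use the following approximation principle. Suppose that, for each $\epsilon>0$, a sequence of random vectors is eventually within $\epsilon$, with probability at least $1-\epsilon$, of a sequence with a centered Gaussian limit. Then its laws are Cauchy in the Prokhorov metric, and it has a centered Gaussian limit too. Independence between blocks of coordinates of the approximating limits is inherited.

**Step 1: a lag representation.** Extend real sequences $(Y_t)_{0\le t<n}$ and $(Z_t)_{0\le t<n}$ periodically, and put
$$
\Gamma_k(Y,Z):=\sum_{t=0}^{n-1}(Y_{t+k}Z_t-Y_tZ_{t+k}).
$$
Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/3]$, vanishes on $[2/3,\infty)$, and satisfies $\chi(x)+\chi(1-x)=1$ on $[0,1]$. Let $\psi(x):=x\chi(x)/(2\sin\pi x)$, extended by continuity at $0$ and by zero beyond $2/3$. This function is smooth. Define
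$$
\Lambda(\omega;Y,Z):=\sum_{k\ge1}k^{-1}\psi(k/n)\cos(k\omega)\,\Gamma_k(Y,Z),
$$
which is bilinear and antisymmetric in $(Y,Z)$.

Let $Y,Z$ be the rank indicators at levels $\tau_1,\tau_2$, and put $[\lambda]:=(2\lfloor n\lambda/(2\pi)\rfloor+1)\pi/n$. We claim that
$$
\Im\{\widehat{\mathfrak F}_{n,R}(\lambda)-\widehat{\mathfrak F}_{n,R}(\lambda')\}=n^{-1}\{\Lambda([\lambda];Y,Z)-\Lambda([\lambda'];Y,Z)\}. \tag{6.5}
$$
Let $g_k:=\sum_{t=0}^{n-1-k}(Y_{t+k}Z_t-Y_tZ_{t+k})$ and $c_k(\omega):=\cos(k\omega)/\{2n\sin(\pi k/n)\}$. The identity
$$
\sum_{s=1}^M\sin(s\theta)=\frac{\cos(\theta/2)-\cos((M+1/2)\theta)}{2\sin(\theta/2)}
$$
shows that the left side of (6.5) is $n^{-1}\sum_{k=1}^{n-1}\{c_k([\lambda])-c_k([\lambda'])\}g_k$. We have $\Gamma_k=g_k-g_{n-k}$, and $c_{n-k}(\omega)=-c_k(\omega)$ when $\omega$ is an odd multiple of $\pi/n$. For such $\omega$,
$$
\Lambda(\omega)=\sum_{k=1}^{n-1}\chi(k/n)c_k(\omega)(g_k-g_{n-k})=\sum_{k=1}^{n-1}c_k(\omega)g_k .
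$$
This proves (6.5).

For $j\ge0$ put
$$
\beta_j(x):=x^{-2}\psi(x/n)\{\chi(x/2^{j+1})-\chi(x/2^j)\},\qquad 
\Lambda_j(\omega):=\sum_{k\ge1}k\beta_j(k)\cos(k\omega)\Gamma_k . \tag{6.6}
$$
Then $\Lambda=\sum_{j\ge0}\Lambda_j$.

**Step 2: chaining over levels.** For $l\ge1$ let $r_l\le Cl$ be the least integer with $\rho^{r_l}\le4^{-l}$. For $u\in[0,1]$ put
$$
Y_t^u:=I\{U_t\le u\},\qquad Y_t^{l,u}:=I\{U_t^{(r_l)}\le2^{-l}\lfloor2^lu\rfloor\}.
$$
Let $\mathbb B_n(\omega;u,v):=n^{-1/2}(\sin\omega)^\gamma\Lambda(\omega;Y^u,Y^v)$ for $\omega\in[0,\pi]$, and define $\mathbb B_n^l$ in the same way from $Y^{l,u},Y^{l,v}$. We show that, for every $\epsilon>0$,
$$
\lim_{l\to\infty}\limsup_{n\to\infty}\mathrm P\Big(\sup_\omega\ \sup_{|u-u'|,|v-v'|\le2^{-l}}|\mathbb B_n(\omega;u',v')-\mathbb B_n^l(\omega;u,v)|>\epsilon\Big)=0. \tag{6.7}
$$

Let $\Delta_l:=\sup_{|u-u'|\le2^{-l}}n^{-1}\sum_{t=0}^{n-1}|Y_t^{l,u}-Y_t^{u'}|$. A summand is nonzero only if $|U_t-U_t^{(r_l)}|>2^{-l}$ or $|U_t-u'|\le3\cdot2^{-l}$. The number of times $t$ of the second kind is at most the square root of the number of pairs $(s,t)$ with $|U_s-U_t|\le6\cdot2^{-l}$. Put $l_n:=\lceil4a^{-1}\log_2n\rceil$. By (R) and (T),
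$$
\mathrm E\Delta_l\le K2^{-l}+(n^{-1}+6K2^{-al})^{1/2}\le C2^{-al/8},\qquad l\le l_n .
$$
At level $l_n$, with probability $1-O(n^{-2})$, there is no time of the first kind and no such pair with $s\ne t$. In that case $n\Delta_{l_n}\le1$. Since $|\Lambda(\omega;Y,Z)|\le C\log n\sum_t|Y_t|$ when $|Z|\le1$, it follows that $\sup|\mathbb B_n-\mathbb B_n^{l_n}|=o_{\mathrm P}(1)$.

Put $\eta_l:=2^{-al/16}$ and fix $l_0$. With probability at least $1-C\eta_{l_0}$, we have $\Delta_l\le\eta_l$ for all $l_0\le l\le l_n$. On this event, for $l_0\le l<l_n$ and $|u-u'|\le2^{-l}$, each of the sequences $Y=Y^{l+1,u}-Y^{l,u}$ and $Y=Y^{l,u'}-Y^{l,u}$ satisfies $\sum_t|Y_t|\le2n\eta_l$.

Consider $\mathbb B_n^{l+1}-\mathbb B_n^l$, and the increments of $\mathbb B_n^l$ over distances at most $2^{-l}$ in $u$ and $v$. Each is a sum of two terms $\pm n^{-1/2}(\sin\omega)^\gamma\Lambda(\omega;Y,Z)$, with $Y$ as above and $Z$ an indicator. At level $l$ there are at most $C4^l$ such pairs $(Y,Z)$, and all are $r_{l+1}$-local. Apply Lemma 7.3 with $J=0$ and $x=3l$. Outside a further event of probability $C4^le^{-3l}$, all these terms are at most $Cl^3\eta_l^{(1-\gamma)/2}$, uniformly in $\omega$. Both bounds are summable in $l$, and (6.7) follows.

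**Step 3: convergence of $\mathbb B_n$.** Fix $l$. Only finitely many pairs $(Y^{l,u},Y^{l,v})$ occur. By Lemma 7.3 with $\eta=1$, the contribution of $\sum_{j\ge J}\Lambda_j$ to $\mathbb B_n^l$ tends to zero in probability as $J\to\infty$, in supremum norm and uniformly in $n$. What remains is
$$
(\sin\omega)^\gamma\sum_{1\le k<2^J}k^{-1}\psi(k/n)\chi(k/2^J)\cos(k\omega)\;n^{-1/2}\Gamma_k(Y^{l,u},Y^{l,v}).
$$
Up to $O(k)$, $\Gamma_k$ is a sliding sum of a bounded odd function of $(\xi_t)$ of span $k+2r_l$. By Lemma 7.4, the finitely many variables $n^{-1/2}\Gamma_k$ have a joint centered Gaussian limit, with independent copies for consecutive stretches. In particular, the displayed process is asymptotically equicontinuous in $\omega$.

Together with (6.7), this makes $\mathbb B_n$ asymptotically uniformly equicontinuous in $(\omega,u,v)$. The approximation principle gives convergence of its finite-dimensional distributions. Thus $\mathbb B_n$ converges weakly to a continuous centered Gaussian process, jointly over consecutive stretches and with independent limits.

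**Step 4: ranks and endpoints.** Let $\hat\tau$ be the largest $U_t$, $0\le t<n$, with $\hat F_n(X_t)\le\tau$, and let $\hat\tau=0$ if there is none. Almost surely, $I\{\hat F_n(X_t)\le\tau\}=Y_t^{\hat\tau}$ for all such $t$ and all $\tau$. By (R), $(U_t)$ is a factor of $(\xi_t)$ and hence ergodic. The Glivenko–Cantelli theorem gives $\sup_\tau|\hat\tau-\tau|\to0$ almost surely.

Choose $\gamma'\in(1/2,\gamma)$, and let $\mathbb B_n'$ be $\mathbb B_n$ with exponent $\gamma'$. We claim that, uniformly in all arguments,
$$
\mathbb G_n(\lambda;\tau_1,\tau_2)=(\sin\lambda)^{\gamma-\gamma'}\mathbb B_n'(\lambda;\tau_1,\tau_2)-(\sin\lambda)^\gamma\mathbb B_n'(\pi/2;\tau_1,\tau_2)+o_{\mathrm P}(1).
$$
On the set $\{\sin\lambda\ge2\pi/n\}$ we have $|[\lambda]-\lambda|\le\pi/n$ and $\sin[\lambda]\ge\frac12\sin\lambda$. Hence $(\sin\lambda)^\gamma(\sin[\lambda])^{-\gamma'}-(\sin\lambda)^{\gamma-\gamma'}\to0$ uniformly on this set. There the claim follows from (6.5) and the equicontinuity of $\mathbb B_n'$.

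Off this set both sides are uniformly $o_{\mathrm P}(1)$. Indeed, Parseval's identity and the Cauchy–Schwarz inequality give
$$
|\widehat{\mathfrak F}_{n,R}(\lambda)-\widehat{\mathfrak F}_{n,R}(\lambda')|\le1, \tag{6.8}
$$
so that $|\mathbb G_n|\le Cn^{1/2-\gamma}$ there, while $\sup|\mathbb B_n'|=O_{\mathrm P}(1)$. This proves (i).

**Step 5: proof of (ii).** Choose $d$ with $(1+2\gamma)/4<d<1/2$. Let $(\zeta_t)$ and $(\zeta_t')$ be independent Gaussian ARFIMA$(0,d,0)$ processes, and let $(\varepsilon_t)$ be independent i.i.d. uniform noise on $(0,1)$. Put
$$
Y_t=I\{\zeta_t>0\},\qquad Z_t=I\{\zeta_t'>0\},\qquad X_t=\varepsilon_t+Y_t+2Z_t .
$$
This process is ergodic and reflection positive, and the noise ensures (S) and (T).

Both $Y_t$ and $Z_t$ are fixed linear combinations of $1$ and $I\{X_t\le j\}$, $j=1,2,3$. Each of these indicators is a rank indicator, at level $\hat F_n(j)$. Let $d_Y,d_Z$ be the Fourier sums of $Y,Z$ at $2\pi/n$. The jumps of $\mathbb G_n$ at that frequency show that, for some $c>0$,
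$$
\sup|\mathbb G_n|\ge c\,n^{-3/2-\gamma}\,|\Im(d_Y\overline{d_Z})| .
$$
By the Hermite expansion, $Y_t-1/2$ is a nonzero multiple of $\zeta_t$ plus a remainder with autocovariances $O(k^{4d-2})$. The remainder contributes $o_{\mathrm P}(n^{1/2+d})$ to $d_Y$. So the real and imaginary parts of $n^{-1/2-d}d_Y$ have a Gaussian limit. Its covariance is proportional to the Gram matrix of $\cos2\pi s$ and $-\sin2\pi s$ for the strictly positive definite kernel $|s-t|^{2d-1}$ on $[0,1]$, and is therefore nonsingular. As $d_Z$ is an independent copy of $d_Y$, the variable $n^{-1-2d}\Im(d_Y\overline{d_Z})$ has an almost surely nonzero limit in law. Since $2d-1/2-\gamma>0$, (ii) follows. $\square$

### 6.5. Proof of Theorem 5.1

As a function of its block of data, $\Im\widehat{\mathfrak F}_{b,t,R}$ depends on $(\lambda,\tau_1,\tau_2)$ only through $\lfloor b\lambda/(2\pi)\rfloor$, $\lfloor b\tau_1\rfloor$ and $\lfloor b\tau_2\rfloor$. It vanishes if one of these is zero. So at most $b^3$ nonzero odd functions of span $b-1$ occur. By (3.2), the rejection probability is at most $\sum_{b\ge2}b^3\alpha b^{-5}<\alpha$.

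For (ii), let $Y,Z$ be the rank indicators at levels $\tau_1,\tau_2$. Fourier inversion and integration by parts give
$$
\frac{\Gamma_k(Y,Z)}n=-4\int_{(0,\pi]}\sin(k\lambda)\,\mathrm d\,\Im\widehat{\mathfrak F}_{n,R}(\lambda)=4k\int_0^\pi\cos(k\lambda)\,\Im\widehat{\mathfrak F}_{n,R}(\lambda)\,\mathrm d\lambda. \tag{6.9}
$$
By the ergodic theorem and the convergence $\hat\tau\to\tau$, the left side converges almost surely and boundedly to
$$
\mathrm P(U_k\le\tau_1,U_0\le\tau_2)-\mathrm P(U_0\le\tau_1,U_k\le\tau_2).
$$
Choose $k,\tau_1,\tau_2$ so that this limit is nonzero. Then $\mathrm E\,\Im\widehat{\mathfrak F}_{b,0,R}(\lambda;\tau_1,\tau_2)\ne0$ for some $b$ and $\lambda$. For these values, $S_b^2/n^2$ has a positive almost sure limit, while the right side of (5.1) is $O(n)$. $\square$

### 6.6. Proof of Theorems 5.2 and 5.3

Let $g$ be a version of $\mathrm dq_1/\mathrm d\bar q_1$ with values in $[0,2]$, and put $h(x,y):=\{g(x,y)-g(y,x)\}/2$. Then $h$ is odd everywhere, $|h|\le1$, and $g=1+h$ almost everywhere with respect to $\bar q_1$. Since $q_1$ and $\bar q_1$ have the same marginals, $1+h$ is also the density of the transition kernel of $Q$ with respect to that of $\bar Q$. Thus
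$$
L_n:=\prod_{t=0}^{n-2}\{1+h(X_t,X_{t+1})\}
$$
is a version of the likelihood ratio, and it is an e-value by Theorem 3.1.

For any e-value $W$, we have $\mathrm E_Q[W/L_n]\le\mathrm E_{\bar Q}W\le1$. Jensen's inequality gives the first bound of Theorem 5.2. The second follows from $\mathrm E_Q[\phi\,I\{L_n<1/\alpha\}]\le\alpha^{-1}\mathrm E_{\bar Q}\phi$. $\square$

For Theorem 5.3, fix $k$ and $l$. Draw a random odd function $h$ that is constant on words, with independent values uniform on $(-1,1)$ for the pairs $\{w,\tilde w\}$, $w\ne\tilde w$. The beta integral shows that $W_{k,l,s}$ is the average over $h$ of $\prod_t(1+H_t)$, the product running over $t\equiv s\pmod k$, $0\le t<n-k$. Part (i) now follows from (3.1) and Fubini's theorem.

By the inequality of arithmetic and geometric means,
$$
\frac1k\sum_{s=0}^{k-1}W_{k,l,s}\ge\int\exp\Big\{\frac1k\sum_{t=0}^{n-k-1}\log(1+H_t)\Big\}\,\mathrm dh,
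$$
where $\mathrm dh$ denotes the law of $h$. Under an ergodic $Q$, the finitely many word frequencies converge almost surely. The exponent divided by $n$ then converges, for all $h$, to the continuous function $\Psi(h):=k^{-1}\int\log(1+h)\,\mathrm dq_k$. For $c<\sup\Psi$, the set $\{\Psi>c\}$ has positive measure, and Fatou's lemma gives $e^{-nc}W_n\to\infty$.

Maximizing pair by pair shows that $k\sup\Psi$ is the divergence of $q_k$ from $\bar q_k$ on the partition $\mathcal P_l^{k+1}$. These partitions are nested and generate the Borel sets, so this divergence increases to $\mathrm{JS}_k(Q)$. This proves (ii).

For (iii), write $c=\mathrm{JS}_1(Q)$. For $\epsilon>0$,
$$
Q\big(p_n\le e^{-n(c+2\epsilon)},\,L_n\le e^{n(c+\epsilon)}\big)\le e^{n(c+\epsilon)}\,\bar Q\big(p_n\le e^{-n(c+2\epsilon)}\big)\le e^{-n\epsilon}.
$$
Since $n^{-1}\log L_n\to c$ almost surely under $Q$, the Borel–Cantelli lemma finishes the proof. This last step is the classical argument of Raghavachari (1970). $\square$

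### 6.7. Proof of Theorem 5.4

The supremum norm of a continuous centered Gaussian process on a compact set has a continuous distribution function unless the process is zero (see Gaenssler, Molnár and Rost, 2007). Let $G$ be this function for $\mathbb G$, and let $G_n$ be the empirical distribution function of the subsample statistics.

Fix $x$ and put $\zeta_t:=I\{T_{\rm TR}^{(b,t)}\le x\}-G(x)$. Shifting the range of $t$ by $jb$ changes the average of the $\zeta_t$ by at most $2jb/(n-b+1)$. Average over $0\le j<N$ and use stationarity:
$$
\|G_n(x)-G(x)\|_2\le\Big\|\frac1N\sum_{j=0}^{N-1}\zeta_{jb}\Big\|_2+\frac{2Nb}{n-b+1}.
$$
By the joint convergence in Theorem 4.1, the upper limit of the right side is at most $N^{-1/2}$, for every $N$. Hence $G_n\to G$ in probability, and uniformly so because $G$ is continuous. Therefore $p_{\rm TR}=1-G(T_{\rm TR}^{(n)})+o_{\mathrm P}(1)$, which proves (i).

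Since $\int_0^\pi\cos(k\lambda)\,\mathrm d\lambda=0$, identity (6.9) gives
$$
|\Gamma_k|/n\le4k\,n^{-1/2}\,T_{\rm TR}^{(n)}\int_0^\pi(\sin\lambda)^{-\gamma}\,\mathrm d\lambda .
$$
Under the conditions of (ii), it follows that $\liminf n^{-1/2}T_{\rm TR}^{(n)}>0$ almost surely. By (6.8), $T_{\rm TR}^{(b,t)}\le\sqrt b=o(\sqrt n)$. This proves (ii). $\square$

## 7. Technical details

Throughout this section $(\xi_t)$ is reflection positive. Odd functions and the operators of Section 6.2 refer to $(\xi_t)$.

### 7.1. Bounds for Fourier sums

**Lemma 7.1.** *Let $m$ be even and let $\mathcal T$ be a finite interval. For $t\in\mathcal T$, let $h_t$ be odd of span $m$ with $|h_t|\le c$. Then*
$$
\mathrm E\exp\sum_{t\in\mathcal T}h_t(\xi_t,\dots,\xi_{t+m})\le\exp\big(\tfrac32m|\mathcal T|c^2\big).
$$

*Proof.* Since $m$ is even, $0\le A_m\le\mathrm{Id}$. If $g$ is odd of span $m$ with $|g|\le c'$, then $T_g$ is skew-adjoint with norm at most $c'$, by (6.2). For unit vectors $f,f'$ put $s=(f+f')/2$ and $e=(f-f')/2$, so that $\|s\|^2+\|e\|^2=1$. Then
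$$
\Re\langle T_{1+g}f,f'\rangle=\langle A_ms,s\rangle-\langle A_me,e\rangle+2\Re\langle T_ge,s\rangle\le1-\|e\|^2+2c'\|e\|\le1+c'^2 .
$$
Thus $\|T_{1+g}\|\le1+c'^2$.

Now use (6.1) and $e^y\le e^{y^2/2}(1+\tanh y)$. A sum of $N$ such functions over windows starting at $t,t+m,\dots,t+(N-1)m$ has exponential moment at most $\exp(3Nc'^2/2)$. Apply this to the functions $mh_t$ in each residue class modulo $m$, and use Hölder's inequality. $\square$

**Lemma 7.2.** *Let $(Y_t)$ be $r$-local with $|Y_t|\le1$. For every finite interval $\mathcal T$, $\omega\in(0,\pi)$ and $p\ge1$,*
$$
\Big\|\sum_{t\in\mathcal T}Y_te^{it\omega}\Big\|_p\le C\sqrt{p(r+1)|\mathcal T|/\sin\omega}.
$$

*Proof.* Let $q:=\lfloor\pi/(2\min(\omega,\pi-\omega))\rfloor$. Then $1\le q\le2/\sin\omega$ and $|\sin q\omega|\ge1/2$. We have
$$
\Big|\sum_{t\in\mathcal T}(Y_{t-q}-Y_{t+q})e^{it\omega}-2i\sin(q\omega)\sum_{t\in\mathcal T}Y_te^{it\omega}\Big|\le4\min(q,|\mathcal T|)\le4\sqrt{q|\mathcal T|}.
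$$
The difference $Y_{t-q}-Y_{t+q}$ is odd of even span $2(q+r)$. By Lemma 7.1, the real and imaginary parts of the first sum are sub-Gaussian with variance factor $C(q+r)|\mathcal T|$. The moment bound follows. $\square$

### 7.2. A maximal inequality over frequencies

**Lemma 7.3.** *Let $1/2<\gamma<1$ and put $\epsilon_J:=\sum_{j\ge J}(1+j)^{3/2}2^{j(1/2-\gamma)}$. Let $Y,Z$ be $r$-local and bounded by one in absolute value, and let $\Lambda_j$ be given by (6.6). For all $n\ge2$, $J\ge0$, $\eta>0$ and $x\ge1$, the probability that $\sum_{t=0}^{n-1}|Y_t|\le n\eta$ and*
$$
\sup_{\omega\in[0,\pi]}(\sin\omega)^\gamma\Big|\sum_{j\ge J}\Lambda_j(\omega;Y,Z)\Big|>C\sqrt n\,\eta^{(1-\gamma)/2}\{(r+1)x\}^{3/2}\epsilon_J
$$
*is at most $Ce^{-x}$.*

*Proof.* Fix $j$ and $\omega\in(0,\pi)$, and write $m=2^j$ and $R=r+1$. The function $\beta_j$ is supported in $[m/3,4m/3]$ and vanishes unless $m<2n$. Hence $|\beta_j|\le Cm^{-2}$ and $|\beta_j''|\le Cm^{-4}$. With the periodic extensions of $Y$ and $Z$, we have $\Lambda_j(\omega)=\sum_{t=0}^{n-1}H_t$, where
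$$
H_t:=\sum_{p\ge0}\sum_{q\ge1}\beta_j(p+q)\cos((p+q)\omega)\,(Y_{t+p}Z_{t-q}-Y_{t-q}Z_{t+p}).
$$
We bound $V:=\sum_{t=0}^{n-1}H_t^2$ in two ways.

First, $\sum_{p,q}|\beta_j(p+q)|\le C$. So $|H_t|\le C$, and $V\le Cn\eta$ on the event $\Omega:=\{\sum_t|Y_t|\le n\eta\}$.

Second, put $\delta_j(k):=\beta_j(k+2)-2\beta_j(k+1)+\beta_j(k)$. Summation by parts in both indices gives, for any numbers $y_p,z_q$,
$$
\sum_{p\ge0,\,q\ge1}\beta_j(p+q)y_pz_q=\sum_{p\ge0,\,q\ge1}\delta_j(p+q)\Big(\sum_{p'=0}^py_{p'}\Big)\Big(\sum_{q'=1}^qz_{q'}\Big).
$$
Apply this with $y_p=Y_{t+p}e^{ip\omega}$ and $z_q=Z_{t-q}e^{iq\omega}$, and again with $Y$ and $Z$ interchanged. There are $O(m^2)$ nonzero terms, each with coefficient $O(m^{-4})$. Each inner sum has at most $2m<4n$ terms. It therefore splits into at most five Fourier sums over intervals of the sample, up to factors of modulus one.

Lemma 7.2 and the Cauchy–Schwarz inequality yield $\|H_t\|_{2x}\le CxR/(m\sin\omega)$. By the inequalities of Minkowski and Markov, $V\le Cn\{xR/(m\sin\omega)\}^2$ outside an event of probability $e^{-x}$. Outside that event and on $\Omega$, a geometric mean of the two bounds gives
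$$
V\le v:=Cn\,\eta^{1-\gamma}(xR)^2(m\sin\omega)^{-2\gamma}.
$$

For $2m\le t\le n-2m$, the periodic extension plays no role, and $H_t$ is a fixed function of $(\xi_{t-2m-r},\dots,\xi_{t+2m-1+r})$. Reversing this window and substituting $(p,q)\mapsto(q-1,p+1)$ changes its sign. So it is odd, of span at most $4mR$, and (6.4) applies to the sum over these $t$. There are at most $4m$ other values of $t$, and they contribute at most $\sqrt{4mV}$. Thus, on $\Omega$ and outside an event of probability $2e^{-x}$,
$$
(\sin\omega)^\gamma|\Lambda_j(\omega)|\le C\sqrt n\,\eta^{(1-\gamma)/2}(Rx)^{3/2}m^{1/2-\gamma}. \tag{7.1}
$$

Let $N_j$ be the supremum over $\omega$ of the left side. The odd trigonometric polynomial $\Lambda_j(\omega)\sin\omega$ has degree at most $3m$, is bounded by $N_j$, and vanishes at $0$ and $\pi$. Bernstein's inequality for derivatives gives $|\Lambda_j|\le5mN_j$, and then $|\Lambda_j'|\le10m^2N_j$. Over a distance $\delta=1/(400m^2)$, the left side of (7.1) therefore changes by at most
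$$
(5m\delta^\gamma+10m^2\delta)N_j\le N_j/2 .
$$
So $N_j$ is at most twice the maximum over a deterministic grid of $C4^j$ points in $(0,\pi)$.

Apply (7.1) on this grid with $x+3j$ in place of $x$, and sum over $j\ge J$. The exceptional probabilities add up to at most $Ce^{-x}\sum_j4^je^{-3j}\le Ce^{-x}$. $\square$

### 7.3. A central limit theorem for odd functions

**Lemma 7.4.** *Let $(\xi_t)$ be ergodic. For finitely many bounded odd functions $h$, the sums $n^{-1/2}\sum_{t=0}^{n-1}H_t$ converge jointly to a centered Gaussian vector. The corresponding vectors for any fixed number of consecutive stretches of length $n$ converge jointly to independent copies of it.*

*Proof.* **Step 1: adjacent windows.** Let the span $m$ of $h$ be an odd integer, and write $A=A_m$. By ergodicity, the Cesàro means of $\langle A_1^kf,g\rangle$ converge to $\langle f,\mathbf 1\rangle\langle\mathbf 1,g\rangle$. So the fixed vectors of $A_1$ are the multiples of $\mathbf 1$. The same holds for $A$, because $A_1$ is self-adjoint and $m$ is odd.

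By (6.2), $M_\epsilon:=T_{\exp(i\epsilon h)}$ is a self-adjoint contraction for real $\epsilon$. In operator norm,
$$
M_\epsilon=A+\epsilon B-\epsilon^2D+O(\epsilon^3),\qquad B:=T_{ih},\quad D:=T_{h^2/2}.
$$
In this proof, constants may depend on $h$. For $0<\epsilon\le1$ put
$$
\mathcal E(f):=\langle(\mathrm{Id}-A)f,f\rangle,\qquad\|f\|_\epsilon^2:=\|f\|^2+\epsilon^{-2}\mathcal E(f).
$$
From $M_{\pm\epsilon}\le\mathrm{Id}$ we get $|\langle Bf,f\rangle|\le C\epsilon\|f\|_\epsilon^2$. By polarization,
$$
|\langle Bf,g\rangle|\le C\epsilon\|f\|_\epsilon\|g\|_\epsilon . \tag{7.2}
$$
Let $\varphi:=B\mathbf 1$. Taking $f=\mathbf 1$ and $\epsilon\to0$ gives $|\langle\varphi,g\rangle|\le C\mathcal E(g)^{1/2}$.

Following Kipnis and Varadhan (1986), put $g_\epsilon:=((1+\epsilon^2)\mathrm{Id}-A)^{-1}\varphi$. Since $\mathcal E(g_\epsilon)\le\langle\varphi,g_\epsilon\rangle$, the last bound shows that $\langle\varphi,g_\epsilon\rangle\le C^2$. So the spectral measure $\nu$ of $\mathrm{Id}-A$ at $\varphi$ satisfies $\int y^{-1}\nu(\mathrm dy)<\infty$. By dominated convergence, as $\epsilon,\delta\to0$,
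$$
\epsilon\|g_\epsilon\|\to0,\qquad\mathcal E(g_\epsilon-g_\delta)\to0,\qquad\langle\varphi,g_\delta\rangle\to\int y^{-1}\nu(\mathrm dy). \tag{7.3}
$$
Put $\mathcal L_\epsilon:=\epsilon^{-2}(\mathrm{Id}-M_\epsilon)\ge0$ and $f_\epsilon:=\mathbf 1+\epsilon g_\epsilon$. Then $f_\epsilon\to\mathbf 1$. Since $(\mathrm{Id}-A)g_\epsilon=\varphi-\epsilon^2g_\epsilon$, the expansion of $M_\epsilon$ gives, in norm,
$$
\mathcal L_\epsilon f_\epsilon=D\mathbf 1-Bg_\epsilon+o(1).
$$

Fix $z>0$ and let $u_\epsilon:=(z\,\mathrm{Id}+\mathcal L_\epsilon)^{-1}\mathbf 1$. Both $\|u_\epsilon\|$ and $\langle\mathcal L_\epsilon u_\epsilon,u_\epsilon\rangle$ are at most $1/z$. Moreover,
$$
\mathrm{Id}-A=2(\mathrm{Id}-M_\epsilon)-(\mathrm{Id}-M_{2\epsilon})+O(\epsilon^2)\le2\epsilon^2\mathcal L_\epsilon+C\epsilon^2\,\mathrm{Id}.
$$
Hence $\|u_\epsilon\|_\epsilon$ is bounded. Every weak limit point of $u_\epsilon$ is therefore fixed by $A$ and equals $c\mathbf 1$ for some $c$.

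Pairing the equation for $u_\epsilon$ with $f_\epsilon$ gives
$$
1=z\langle u_\epsilon,\mathbf 1\rangle+\langle u_\epsilon,D\mathbf 1-Bg_\epsilon\rangle+o(1).
$$
By (7.2) and (7.3), replacing $g_\epsilon$ by $g_\delta$ causes an error that vanishes when first $\epsilon\to0$ and then $\delta\to0$. Therefore
$$
1=c(z+\kappa),\qquad\kappa=\kappa(h):=\langle D\mathbf 1,\mathbf 1\rangle-\int y^{-1}\nu(\mathrm dy).
$$
Thus $\langle u_\epsilon,\mathbf 1\rangle\to(z+\kappa)^{-1}$ for every $z>0$. Since $0\le\langle u_\epsilon,\mathbf 1\rangle\le1/z$, we have $\kappa\ge0$.

This is convergence of Stieltjes transforms, so the spectral measure of $\mathcal L_\epsilon$ at $\mathbf 1$ converges weakly to the point mass at $\kappa$. As $M_\epsilon=\mathrm{Id}-\epsilon^2\mathcal L_\epsilon$ is a contraction, the spectral theorem yields
$$
\|M_\epsilon^N\mathbf 1-e^{-\kappa s}\mathbf 1\|\to0\qquad\text{as }\epsilon\to0,\ N\epsilon^2\to s. \tag{7.4}
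$$

By (6.1), $\langle M_\epsilon^N\mathbf 1,\mathbf 1\rangle=\mathrm E\exp(i\epsilon\sum_{j<N}H_{jm})$. Since $\kappa(\theta h)=\theta^2\kappa(h)$, the sums over adjacent windows are asymptotically centered normal. Odd functions of span $m$ form a vector space, so the Cramér–Wold device gives joint normality.

For consecutive stretches, with a possibly different $h$ on each, (6.1) expresses the joint characteristic function through a product of contractions $M_\epsilon^N$ applied to $\mathbf 1$. By (7.4) it factorizes in the limit. This gives asymptotic independence.

**Step 2: sliding windows.** Let $h$ have any span $m$, and take an odd integer $\ell>2m$, the same for all functions considered. The sum $\sum_{t=j\ell}^{(j+1)\ell-m}H_t$ is an odd function of $(\xi_{j\ell},\dots,\xi_{(j+1)\ell})$. Step 1 applies to these sums.

The omitted terms form the groups $R_j:=\sum_{j\ell-m<t<j\ell}H_t$. Each is bounded by $m\sup|h|$ and is an odd function of $(\xi_{(j-1)\ell},\dots,\xi_{(j+1)\ell})$. Apply (6.3) to even and odd $j$ separately. The total of the $R_j$ over a stretch of length $n$ is then seen to have $L^2$ norm at most $C\sqrt{n/\ell+1}$, with $C$ independent of $\ell$. Incomplete windows at the ends of a stretch contribute $O(\ell)$.

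Let $n\to\infty$ and then $\ell\to\infty$. The approximation principle of Section 6.4 completes the proof. $\square$
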